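# A PREDESIGNED AUTOMORPHISM GROUP FOR $\mathcal P(\omega)/\mathrm{fin}$

Claude

*Autonomous unpublished manuscript*

## Abstract

Starting from PFA, we add a prescribed number of involutions of $\mathcal P(\omega)/\mathrm{fin}$ by forcing, and prove that together with the trivial automorphisms they generate the whole automorphism group. Every automorphism is then trivial away from finitely many ultrafilters. In particular, the number of automorphisms of $\mathcal P(\omega)/\mathrm{fin}$ can be any cardinal $\ge\aleph_2$, for example $\aleph_\omega$.

&nbsp;

J. Roitman [Ro] asked whether a Boolean algebra of power less than $\aleph_\omega$ can have exactly $\aleph_\omega$ automorphisms. Hyttinen and Shelah [HS] showed that it can, by forcing an algebra whose automorphisms all stay close to a group chosen in advance. Their algebra is built for the purpose. Here we obtain this kind of control over $\mathcal P(\omega)/\mathrm{fin}$ itself. We write $\mathrm{Aut}$ for its automorphism group and $\mathrm{Triv}$ for the subgroup of trivial automorphisms.

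Under CH the group $\mathrm{Aut}$ has power $2^{\aleph_1}$ [Ru]. It is consistent that $\mathrm{Aut}=\mathrm{Triv}$ [Sh], and this follows from PFA [SS1]. Between these extremes, Veličković [Ve2] added a non-trivial automorphism to a model of PFA without destroying MA. Shelah and Steprāns [SS2] made all automorphisms somewhere trivial while keeping a non-trivial one. The closest earlier result is due to Steprāns [St]: all automorphisms can be trivial on a dense P-ideal, and $|\mathrm{Aut}|$ can be any regular cardinal between $2^{\aleph_0}$ and $2^{2^{\aleph_0}}$.

We determine all the automorphisms in a model of this kind, and so reach the singular cardinals as well, including those of cofinality $\omega$. The result also bears on three questions from the list of Hart and van Mill [HM]. What can the index of $\mathrm{Triv}$ be? Can there be a non-trivial automorphism while every ideal of triviality is an intersection of finitely many prime ideals? Must $\mathrm{Aut}$ be simple if there is a non-trivial automorphism?

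Our po-set is a product of variants of the one in [Ve2]. The use of PFA to analyse names for automorphisms follows [SS2], [St] and [DS]. The use of a Silver generic set to get local triviality comes from [Sh] and [FS]. We add only one transposition in each finite block, and this lets Ramsey theory identify every automorphism.

For $\Phi\in\mathrm{Aut}$ and $x\subseteq\omega$, $\Phi(x)$ denotes any representative of the image of $x$. We say that $\Phi$ is *trivial on* $a$ if there is $h_a:a\to\omega$, one-to-one outside a finite set, such that $\Phi(x)=^*h_a[x]$ for all $x\subseteq a$. The function $h_a$ is unique modulo finite, and these sets $a$ form an ideal $I(\Phi)$. Let $N(\Phi)$ be the set of ultrafilters disjoint from $I(\Phi)$. So $\Phi\in\mathrm{Triv}$ iff $N(\Phi)=\emptyset$.

Ultrafilters are non-principal, and two of them are *isomorphic* if a permutation of $\omega$ takes one to the other. An *almost permutation* maps a cofinite set $a$ bijectively onto a cofinite set $b$. Its *index* is $|\omega\setminus b|-|\omega\setminus a|$. Stronger forcing conditions are smaller.

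**Theorem 1.** *Assume PFA and let $\lambda>0$ be a cardinal. There is an $\aleph_3$-c.c. po-set $P$, adding no $\omega_1$-sequences of ordinals, such that in $V^P$ the following holds. There are pairwise non-isomorphic ultrafilters $U_\gamma$ and involutions $\sigma_\gamma\in\mathrm{Aut}$, $\gamma<\lambda$, with $N(\sigma_\gamma)=\{U_\gamma\}$, such that*

*(i) $\mathrm{Aut}$ is generated by $\mathrm{Triv}$ and the $\sigma_\gamma$,*

*(ii) every automorphism takes every ultrafilter to an isomorphic one,*

*(iii) the sets $N(\Phi)$ are exactly the finite sets of ultrafilters each isomorphic to some $U_\gamma$, and*
$$N(\Phi\Psi)=N(\Psi)\,\triangle\,\Psi^{-1}[N(\Phi)],$$

*(iv) the abelianization of $\mathrm{Aut}$ is $\mathbb Z\oplus\bigoplus_{\gamma<\lambda}\mathbb Z/2$,*

*(v) $|\mathrm{Aut}|=[\mathrm{Aut}:\mathrm{Triv}]=\aleph_2\cdot\lambda$.*

Note: By (iii), $\Phi\Psi^{-1}$ is trivial iff $N(\Phi)=N(\Psi)$. So, up to a trivial factor, an automorphism is just a finite set of ultrafilters. Claim 1.8 gives an explicit normal form.

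**Proof.** Divide $\omega$ into intervals $L_n$ with $|L_n|=n+2$. Let $S$ be the set of sequences $s=(s(n))_{n<\omega}$ such that $s(n)\subseteq L_n$, $|s(n)|\ge2$, and the numbers $|s(n)|$ are unbounded. Write $s'\le s$ if $s'(n)\subseteq s(n)$ for all $n$, and $s'\le^*s$ if this holds for all but finitely many $n$.

Let $P$ consist of the functions $p$ from a subset of $\lambda$ of power $\le\aleph_1$ into $S$. We put $p'\le p$ if $\mathrm{dom}\,p\subseteq\mathrm{dom}\,p'$ and $p'(\gamma)\le^*p(\gamma)$ for all $\gamma\in\mathrm{dom}\,p$.

A $\le^*$-decreasing $\omega$-sequence in $S$ has a lower bound: copy its $k$-th term on the $k$-th of a sequence of sufficiently long intervals. So $P$ is $\sigma$-closed. PFA implies MA and $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$, so $P$ is $\aleph_3$-c.c. by the $\Delta$-system lemma.

For $s\in S$, let
$$B_s=\bigcup\{s(n):|s(n)|>2\}.$$
Let $t_s$ be the permutation which exchanges the two points of $s(n)$ whenever $|s(n)|=2$ and fixes everything else. Let $G$ be $P$-generic and $G_\gamma=\{p(\gamma):p\in G,\ \gamma\in\mathrm{dom}\,p\}$.

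**1.1 Claim.** *In $V[G]$ the sets $B_s$, $s\in G_\gamma$, generate an ultrafilter $U_\gamma$. Put $\sigma_\gamma(x)=t_s[x]$, where $s\in G_\gamma$ is such that $B_s\subseteq x$ or $B_s\cap x=\emptyset$. Then $\sigma_\gamma$ is an involution in $\mathrm{Aut}$, it fixes $U_\gamma$, and $N(\sigma_\gamma)=\{U_\gamma\}$. The $U_\gamma$ are pairwise non-isomorphic.*

**Proof.** $P$ adds no reals. Given $x$ and $s$, either the numbers $|s(n)\cap x|$ or the numbers $|s(n)\setminus x|$ are unbounded. So some $s'\le s$ has $B_{s'}\subseteq x$ or $B_{s'}\cap x=\emptyset$, and $U_\gamma$ is an ultrafilter.

If $s'\le^*s$, then, modulo finite, $t_{s'}$ preserves $B_s$ and agrees with $t_s$ outside $B_s$. Hence $\sigma_\gamma$ is a well-defined automorphism with $\sigma_\gamma^2=\mathrm{id}$. For $s\in G_\gamma$ it fixes $B_s$ and is induced by $t_s$ outside $B_s$.

Let $f:\omega\to\omega$ and $s\in S$. Replace infinitely many of the sets $s(n)\subseteq B_s$ by pairs $\{x,y\}$ with $y\ne f(x)$, keeping the sizes of the others unbounded. For the resulting $s'$, the maps $t_{s'}$ and $f$ differ on an infinite subset of $B_s\setminus B_{s'}$. By density, $\sigma_\gamma$ is trivial on no member of $U_\gamma$.

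Finally, let $f$ be a permutation and $s_0,s_1\in S$. Choosing large blocks alternately from $s_0$ and $s_1$, far enough apart, we get $s_i'\le s_i$ with $f[B_{s'_0}]\cap B_{s'_1}=\emptyset$. So $f(U_\gamma)\neq U_\delta$ for $\gamma\ne\delta$. $\square$ Claim 1.1.

We will study $V[G]$ from a larger extension, in which all its automorphisms are induced by almost permutations.

Let $R$ consist of the pairs $c=(p,D)$, where $p\in P$ and $D\subseteq\mathrm{dom}\,p$ is countable. We put $(p',D')\le(p,D)$ if $p'\le p$, $D\subseteq D'$, and $p'(\gamma)\le p(\gamma)$ for all $\gamma\in D$. We call $p$ the *$P$-part* of $c$.

If $p'\le p$, then changing each $p'(\gamma)$, $\gamma\in D$, at finitely many $n$ gives an equivalent $p''$ with $(p'',D)\le(p,D)$. So $R$ projects onto $P$. An $R$-generic filter therefore gives a $P$-generic filter $G$. A statement about $V[G]$ which is forced by $c$ is forced by its $P$-part.

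For a partition $E=(E_n)_{n<\omega}$ of $\omega$ into finite intervals, let $T_E$ be the following Silver forcing. A condition is a sequence $(w(n))_{n<\omega}$, where $w(n)$ is either $\mathcal P(E_n)$ or a one-element subset of it, and the first case occurs infinitely often. The order is pointwise inclusion. Let $R_E=R\times T_E$. Below, $R^+$ stands for $R$ or $R_E$.

The *places* of $c\in R^+$ are the pairs $(\gamma,n)$ with $\gamma\in D$ and, in the case of $R_E$, the pairs $(*,n)$. The first entry is the *coordinate* of the place. The *values* allowed at $(\gamma,n)$ are the two-element subsets of $p(\gamma)(n)$. The values allowed at $(*,n)$ are the members of $w(n)$. A place is *open* if it allows more than one value and *fixed* otherwise.

Let $[c]$ be the product, over the places, of the sets of allowed values. This is a compact metrizable space. If $v$ assigns values to some places, $c[v]$ is the result of fixing those places accordingly.

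A generic filter selects one value at every place. We call this selection $r$ and, when $c$ is in the filter, regard it as a point of $[c]$. For $R_E$, let $X$ be the union of the values selected at the places $(*,n)$. We will often use the following observation.

**(T)** Suppose $c_0$ and $c_1$ differ only at places which are fixed in both, and at only finitely many places in each coordinate $\gamma<\lambda$. Exchanging the values at these places is an isomorphism between the cones below $c_0$ and $c_1$. So a generic filter containing $c_0$ gives one containing $c_1$, with the same generic extension and *the same $G$*. The selection $r$ changes just at those places.

**1.2 Claim.** *Let $c\in R^+$ and let $\dot x_k$, $k<\omega$, be names for elements of $V$. There are $c'\le c$ and finite sets $Z_k$ of its places such that $c'[v]$ decides $\dot x_k$ for every assignment $v$ on $Z_k$. The forcing $R^+$ is proper and $\omega^\omega$-bounding. For every name for a real, densely many $c'$ force it to be $H(r)$ for some continuous $H$ on $[c']$ from $V$.*

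**Proof.** We build $c=c_0\ge c_1\ge\cdots$ and finite sets $Z_0\subseteq Z_1\subseteq\cdots$ of *protected* places. The values allowed at a protected place are never changed again.

At step $k$, go through the assignments $v$ on $Z_k$. For each one, fix $Z_k$ according to $v$, extend the condition to decide $\dot x_k$, and then restore the old sets of values on $Z_k$. After this, protect one more open place.

By bookkeeping, every $\gamma$ which enters some $D$ gets protected places of unbounded size, and $*$ gets infinitely many. In these coordinates let $c'$ be the pointwise intersection. In every other coordinate take a $\le^*$-lower bound. Then $c'$ is as required.

The assertions on reals follow at once. For properness, let the $\dot x_k$ list the names for ordinals in a countable elementary submodel, and carry out each step inside that model. $\square$ Claim 1.2.

**1.3 Claim.** *Let $c\in R^+$.*

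*(a) If $Z\subseteq[c]$ is Borel and $c$ forces $r\in Z$, then $Z$ is comeager.*

*(b) Let $H:[c]\to\omega^\omega$ be continuous. Suppose that for comeager many $\rho$ we have $H(\rho')=^*H(\rho)$ for all finite modifications $\rho'\in[c]$ of $\rho$. Then by fixing places we get $c'\le c$, with open places $z_0,z_1,\dots$, and numbers $m_0<m_1<\cdots$, such that on $[c']$*

- *$H{\restriction}m_0$ is constant,*
- *$H{\restriction}[m_k,m_{k+1})$ depends only on the value at $z_k$.*

*We can make $m_0$ as large as we like. We can also keep open infinitely many places from each of two given infinite sets of open places.*

**Proof.** In both parts we protect one new open place at each step, with the same bookkeeping as above, and fix only finitely many places at each step.

(a) Suppose $Z$ is not comeager. After fixing finitely many places, we may assume that there are dense open sets $O_k$ whose intersection misses $Z$. At step $k$, go through the assignments on the protected places, and fix finitely many other places so that all remaining points lie in $O_k$. We get $c'\le c$ with $[c']\cap Z=\emptyset$. This is absolute, so $c'$ forces $r\notin Z$, a contradiction.

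(b) Suppose $z_0,\dots,z_{k-1}$ are protected. For $m<\omega$, consider the set of remaining points at which changing the values at $z_0,\dots,z_{k-1}$ never changes $H$ on $[m,\infty)$. These sets are closed and their union is comeager, so one of them has interior. Hence, after fixing finitely many unprotected places, some large $m_k$ works for all remaining points.

By continuity, fix finitely many more places so that $H{\restriction}m_k$ depends only on $z_0,\dots,z_{k-1}$. Fix also the $k$-th place of $c$, in some enumeration, unless it is protected. Then choose $z_k$.

In the end, $H{\restriction}[m_k,m_{k+1})$ depends only on $z_0,\dots,z_k$, and it does not depend on $z_0,\dots,z_{k-1}$. $\square$ Claim 1.3.

**1.4 Claim.** *Let $\dot Q$ be an $R^+$-name for a proper forcing. Let $A_\xi$, $\xi<\omega_1$, be maximal antichains of $R^+*\dot Q$ below a given condition. Then there are a filter $K$, conditions $a_\xi\in K\cap A_\xi$, and $p^*\in P$ which extends the $P$-part of every $a_\xi$. In particular, $P$ adds no $\omega_1$-sequences of ordinals.*

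**Proof.** For each condition $a$, enumerate the domain of its $P$-part $p_a$ in type $\le\omega_1$. For $\xi,\eta<\omega_1$, consider the conditions which lie below some $a\in A_\xi$ and whose set $D$ contains the $\eta$-th element of $\mathrm{dom}\,p_a$, if there is one. These form a dense set. By PFA, let $K$ be a filter meeting all these sets.

Let $\gamma\in\bigcup_\xi\mathrm{dom}\,p_{a_\xi}$. Let $F_\gamma$ be the set of $\gamma$-th entries of those conditions in $K$ which have $\gamma\in D$. Then $F_\gamma$ is directed under $\le$, and not only under $\le^*$. Also, each $p_{a_\xi}(\gamma)$ that is defined lies $\le^*$-above some $s_\xi\in F_\gamma$.

Consider the pairs $(u,s)$, where $u$ is a finite initial segment of a member of $S$ and $s\in F_\gamma$. Put $(u',s')\le(u,s)$ if $u'$ extends $u$, $s'\le s$, and $u'(n)\subseteq s(n)$ for all new $n$. This po-set is $\sigma$-centered. For each $\xi$ it is dense to have $s\le s_\xi$, and for each $k$ it is dense to have some $|u(n)|\ge k$. So MA gives $p^*(\gamma)\in S$ which is $\le^*$-below all $s_\xi$.

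For the last assertion, take $A_\xi\subseteq R$ so that the $P$-parts of its members decide the $\xi$-th term of a given sequence. $\square$ Claim 1.4.

From now on $\Phi$ is a $P$-name for an automorphism. We use the following theorem of Todorčević ([To], Theorem 4.4 and the proof of Theorem 8.0): if an open graph on a separable metric space is not countably chromatic, then some proper forcing adds an uncountable complete subgraph.

Force with $R_E$, or with the product of $R$ and Cohen forcing. In the second case let $X\subseteq\omega$ be the Cohen set. In the extension, call a pair $(y,y')$ of disjoint subsets of $\omega$ *certified* if one of the following holds.

($\alpha$) $y,y'\in V$, and there are $x,x'\in V$ with $x\subseteq X$, $x'\cap X=\emptyset$, $\Phi(x)=^*y$ and $\Phi(x')=^*y'$.

($\beta$) There is $f:a\to\omega$ in $V$ such that $\Phi(x)\cap a=^*f^{-1}[x]$ for all $x\in V$, and $y=f^{-1}[X]$, $y'=a\setminus y$.

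A set $Y$ *separates* $(y,y')$ if $y\subseteq Y$ and $y'\cap Y=\emptyset$. It *almost separates* the pair if this holds modulo finite.

**1.5 Claim.** *In this extension there are sets $Y_k$, $k<\omega$, such that every certified pair is separated by some $Y_k$.*

**Proof.** Join $(y_0,y_0')$ and $(y_1,y_1')$ if $y_0\cap y_1'\neq\emptyset$ or $y_0'\cap y_1\ne\emptyset$. This is an open graph. An independent set of pairs is separated by the union of its first entries. So it suffices to show that the graph on the certified pairs is countably chromatic.

Suppose some condition forces that it is not. Then a further proper forcing adds a complete subgraph $\{(y_\xi,y'_\xi):\xi<\omega_1\}$. Apply Claim 1.4 to the iteration, with antichains which do the following.

- For each $n$, decide whether $n\in X$.
- For each $\xi$, decide the objects of $V$ which certify the $\xi$-th pair. We require that the $P$-part force the statement about $\Phi$ in ($\alpha$) or ($\beta$).
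- For each $\xi\ne\eta$, decide a number which witnesses the edge between the two pairs, and which of the two intersections it lies in.

The filter $K$ defines a set $X^*\in V$. Recompute the pairs from their certificates, using $X^*$ in place of $X$. Any finitely many of the decisions above are compatible. So the recomputed pairs still form a complete graph, and in case ($\alpha$) we have $x\subseteq X^*$ and $x'\cap X^*=\emptyset$.

Thus $p^*$ forces that $\Phi(X^*)$ almost separates every recomputed pair. Uncountably many of the pairs are then separated above the same $m$ and agree below $m$. No two of these are joined, a contradiction. $\square$ Claim 1.5.

**1.6 Claim.** *In $V[G]$, for every partition $E$ of $\omega$ into finite intervals, $I(\Phi)$ contains a union of infinitely many $E_n$.*

**Proof.** Force with $R_E$ below a condition with an arbitrary $P$-part. Let $J$ be the set of those $A\in V$ such that, for some condition in the generic filter, $A$ meets no $E_n$ with $(*,n)$ open. For $A\in J$ we have $X\cap A\in V$. So disjoint representatives of $\Phi(X\cap A)$ and $\Phi(A\setminus X)$ form a certified pair, which we call the pair of $A$.

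We first show that one of the sets $Y_k$ from Claim 1.5 almost separates the pairs of all $A\in J$. Otherwise, below some condition, there are names $\dot A_k\in J$ such that $Y_k$ does not almost separate the pair of $\dot A_k$. Take $c$ as in Claim 1.2 for these names. Let $A$ be the union of those $E_n$ for which $(*,n)$ is fixed in $c$.

If $c[v]$ forces $\dot A_k=A'$, then $A'\subseteq^*A$. Indeed, otherwise we could leave open only places $(*,n)$ with $E_n\cap A'\ne\emptyset$, and this would force $A'\notin J$. Now $c$ forces $A\in J$, so some $Y_k$ separates the pair of $A$. It then almost separates the pair of $\dot A_k$, a contradiction.

By Claim 1.2, there are $c$ and a continuous $F:[c]\to\mathcal P(\omega)$ such that $c$ forces
$$F(r)\cap\Phi(A)=^*\Phi(X\cap A)\quad\text{for all }A\in J.$$
Split the open places $(*,n)$ of $c$ into two infinite sets. Let $a$ be the union of the $E_n$ belonging to the first set. Extend $c$, without changing its $T_E$-part or its set $D$, so that it forces $\Phi(a)=^*b$ for some $b\in V$.

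Write the points of $[c]$ as $(x,u)$, where $x\subseteq a$ gives the values on the first set and $u$ gives all other values. Put $H(x,u)=F(x,u)\cap b$. For every $x\subseteq a$ in $V$, $c[x]$ is a condition, and for the generic $u$ it forces
$$H(x,u)=^*\Phi(x).\tag{1}$$

By (T), $c[x]$ also forces that a finite modification of $(x,u)$ changes $H(x,u)$ only finitely. By Claim 1.3(a), for each $x$ this holds for comeager many $u$. By the Kuratowski–Ulam theorem, it holds for comeager many $(x,u)$.

Take $c'$ from Claim 1.3(b), keeping infinitely many places open in both sets. Let $a'\subseteq a$ be the union of those $E_n\subseteq a$ which are still open. Let $x_0\subseteq a\setminus a'$ be given by the fixed ones. For $x\subseteq a'$, the set
$$\Lambda(x)=H(x_0\cup x,u)\,\triangle\,H(x_0,u)$$
does not depend on $u$, because each bit of $H$ depends on at most one place. The map $\Lambda$ is continuous.

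Apply (T) to $c'[x_0]$ and $c'[x_0\cup x]$. It shows that (1) holds for both $x_0$ and $x_0\cup x$, with the same $u$ and the same $G$. Hence the $P$-part of $c'$ forces $\Phi(x)=^*\Lambda(x)$ for all $x\subseteq a'$.

By Veličković's theorem [Ve1], an isomorphism between algebras $\mathcal P(a')/\mathrm{fin}$ and $\mathcal P(b')/\mathrm{fin}$ with a continuous lifting is trivial. So $a'$ is forced into $I(\Phi)$. $\square$ Claim 1.6.

Let $W\supseteq V[G]$ be an $R$-generic extension of $V$. The symbols $\mathrm{Aut}$, $I(\Phi)$ and $h_a$ keep their meaning from $V[G]$.

**1.7 Claim.** *For every $\Phi\in\mathrm{Aut}$ there is $h_\Phi:\omega\to\omega$ in $W$, unique modulo finite, which almost extends $h_a$ for all $a\in I(\Phi)$. It is an almost permutation, $\Phi(x)=^*h_\Phi[x]$ for all $x\in V$, and $h_{\Phi\Psi}=^*h_\Phi h_\Psi$.*

**Proof.** Let countably many infinite subsets of $\omega$ be given in $W$. As $R$ is $\omega^\omega$-bounding, there is an interval partition in $V$ such that each of these sets meets almost all of its intervals. So Claim 1.6 gives:

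$(*)$ For any countably many infinite subsets of $\omega$ in $W$, some $a\in I(\Phi)$ has infinite intersection with each of them.

Let $X$ be Cohen generic over $W$. For $a\in I(\Phi)$, the pair $(h_a^{-1}[X],\,a\setminus h_a^{-1}[X])$ is certified for $\Phi^{-1}$ by ($\beta$). By Claim 1.5, there are Cohen names $\dot Y_k\in W$ such that for each $a\in I(\Phi)$ we can choose $k$ and a Cohen condition $q$ forcing
$$\dot Y_k\cap a=h_a^{-1}[\dot X].$$

Suppose $a$ and $a'$ get the same $(k,q)$, and $n\in a\cap a'$. Then $q$ forces that $h_a(n)\in\dot X$ iff $h_{a'}(n)\in\dot X$. So $h_a(n)=h_{a'}(n)$, unless both numbers lie in $\mathrm{dom}\,q$. As each $h_a$ is finite-to-one, we obtain countably many functions $h^j\in W$ such that every $h_a$ is almost extended by one of them.

Suppose that for every $j$ there is $a_j\in I(\Phi)$ for which
$$Z_j=\{n\in a_j:h^j(n)\ne h_{a_j}(n)\}$$
is infinite. Take $a$ from $(*)$ for the sets $Z_j$, and take $j$ with $h_a\subseteq^*h^j$. Since $h_a$ and $h_{a_j}$ almost agree on $a\cap a_j$, the set $a\cap Z_j$ is finite, a contradiction. So one of the $h^j$ serves as $h_\Phi$. Uniqueness follows from $(*)$.

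Suppose $h_{\Phi\Psi}$ and $h_\Phi h_\Psi$ differ on an infinite set $Z$. By $(*)$, choose $a\in I(\Psi)$ with $Z\cap a$ infinite, and then $b\in I(\Phi)$ with $h_a[Z\cap a]\cap b$ infinite. On $a\cap h_a^{-1}[b]$ both functions almost agree with $h_bh_a$, a contradiction.

In particular, $h_\Phi$ and $h_{\Phi^{-1}}$ are inverse to each other modulo finite, so they are almost permutations. Finally, for $x\in V$ the set $h_\Phi^{-1}[x]\triangle\Phi^{-1}(x)$ is almost disjoint from every $a\in I(\Phi)$. So it is finite by $(*)$. $\square$ Claim 1.7.

Notice that $h_{\sigma_\gamma}$ is the permutation which exchanges the two points of the value $r(\gamma,n)$, for every $n$. For $s\in G_\gamma$, the automorphism $\sigma_\gamma t_s$ agrees with $\sigma_\gamma$ on $B_s$ and is the identity outside $B_s$.

**1.8 Claim.** *In $V[G]$, every $\Phi\in\mathrm{Aut}$ has the form*
$$\Phi=\Theta\circ\prod_{i<l}\theta_i\,\sigma_{\gamma_i}t_{s_i}\,\theta_i^{-1},$$
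*where $\Theta\in\mathrm{Triv}$, $l<\omega$, $s_i\in G_{\gamma_i}$, the $\theta_i$ are permutations of $\omega$, and the sets $\theta_i[B_{s_i}]$ are pairwise disjoint.*

**Proof.** We show that densely many $c\in R$ force this. By Claims 1.2 and 1.7, we may assume that $c$ forces $h_\Phi=H(r)$, with $H$ continuous on $[c]$. We may also assume that $c$ forces that this function maps $[m,\infty)$ bijectively onto $b$, for fixed $m$ and a fixed cofinite $b$.

By (T) and the uniqueness of $h_\Phi$, $c$ forces that finite modifications of $r$ change $H(r)$ only finitely. So by Claim 1.3 we may assume the following. The open places of $c$ are $z_0,z_1,\dots$, we have $m_0\ge m$, and on $O_k=[m_k,m_{k+1})$ the function $H$ depends only on the value $e$ at $z_k$.

The image of $O_k$ does not depend on $e$. Indeed, by (T), changing the value at $z_k$ gives another bijection from $[m,\infty)$ onto $b$, and it agrees with the first outside $O_k$. Therefore $c$ forces
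$$h_\Phi=^*h^0\circ\pi,\qquad \pi=\bigcup_k\pi_k^{\,r(z_k)},$$
where $h^0\in V$ is an almost permutation and each $\pi_k^e$ is a permutation of $O_k$.

We may at any time replace $\pi_k^e$ by $\rho_k^{-1}\pi_k^e$, for permutations $\rho_k$ of $O_k$ chosen in $V$, and absorb $\bigcup_k\rho_k$ into $h^0$. In particular, we can take $\pi_k^e$ to be the identity whenever it does not depend on $e$.

By Claim 1.7, for every $Y\in V$ the set $\pi^{-1}[Y]$ is forced to be in $V$. Deciding this set gives:

$(**)$ For every $Y\subseteq\omega$ and $c'\le c$ there is $c''\le c'$ such that, for each $k$, the set $(\pi_k^e)^{-1}[Y\cap O_k]$ is the same for all values $e$ which $c''$ allows at $z_k$.

**1.8.1 Subclaim.** *Only finitely many coordinates $\gamma$ contain a place $z_k$ at which $\pi_k^e$ depends on $e$.*

**Proof.** Otherwise choose one such place in each of infinitely many coordinates. Fix these places in two ways, giving different permutations at every one of them. The two resulting conditions differ at no more than one place in each coordinate, so (T) applies. It yields two functions which differ infinitely often, and both are $h_\Phi$ for the same $\Phi$. This contradicts Claim 1.7. $\square$ Subclaim 1.8.1.

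We treat these finitely many coordinates one after another. Fix one of them, $\gamma$. From now on $k$ ranges over the indices with $z_k=(\gamma,n)$ for some $n$, and $C_k$ denotes $p(\gamma)(n)$, where $p$ is the $P$-part of $c$. By *thinning* we mean keeping infinitely many $k$, replacing their $C_k$ by subsets of unbounded size, and fixing the other places of this coordinate.

**1.8.2 Subclaim.** *After thinning and changing $h^0$, the supports of the permutations $\pi_k^e$ have bounded size.*

**Proof.** Call $C\subseteq C_k$ *$M$-small* if $\pi_k^e$ and $\pi_k^{e'}$ differ on at most $M$ points whenever $e,e'\subseteq C$ are intersecting pairs.

Suppose that for some $M$ there are arbitrarily large $M$-small sets, and thin to such sets. Then any two $\pi_k^e$ with the same $k$ differ on at most $2M$ points. Absorbing one of them into $h^0$, for each $k$, proves the subclaim.

Suppose there is no such $M$. For $j\ge3$, choose $M_j$ with $j^3\,2^{-M_j/2}<1$. By Ramsey's theorem there are distinct $k_j$ and sets $C'_j\subseteq C_{k_j}$ of size $j$ with no $M_j$-small three-element subset.

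If two permutations differ on more than $M_j$ points, then a uniformly random set has the same preimage under both with probability at most $2^{-M_j/2}$. So there is $Y_j\subseteq O_{k_j}$ such that every three-element subset of $C'_j$ contains pairs $e,e'$ with
$$(\pi_{k_j}^e)^{-1}[Y_j]\ne(\pi_{k_j}^{e'})^{-1}[Y_j].$$
Thin to the sets $C'_j$ and put $Y=\bigcup_jY_j$. Every stronger condition retains at least three points of some $C'_j$. This contradicts $(**)$. $\square$ Subclaim 1.8.2.

**1.8.3 Subclaim.** *After further thinning and changing $h^0$, there are finitely many one-to-one functions $\varphi$ on $\bigcup_kC_k$, with pairwise disjoint ranges and with $\varphi[C_k]\subseteq O_k$, such that $\pi_k^{\{x,y\}}$ is the product of the transpositions $(\varphi(x)\ \varphi(y))$.*

**Proof.** List the support of $\pi_k^e$ as $y_1(e)<\dots<y_j(e)$. By Ramsey's theorem and thinning, we may assume that $j$, and the permutation of the indices induced by $\pi_k^e$, do not depend on $e$ or $k$.

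By the finite canonical Ramsey theorem [ER], a function on the pairs from a large enough ordered set takes one of four forms on some large subset. It is constant, or a one-to-one function of $\min e$, or of $\max e$, or of $e$. So after thinning, each $y_i(e)$ is $\varphi(u)$, where $\varphi$ is a one-to-one function on the subsets of $C_k$ of a fixed size $0$, $1$ or $2$. Here $u$ is $\emptyset$, $\{\min e\}$, $\{\max e\}$ or $e$, the choice depending only on $i$.

We can arrange that any two of these functions are equal or have disjoint ranges. First make the truth of $\varphi(u)=\varphi'(u')$ depend only on the order type of $(u,u')$. Then keep only every second point of $C_k$. Suppose the equation holds and, say, $x\in u\setminus u'$. Moving $x$ to an adjacent discarded point changes $u$ but not $\varphi(u)$, which is impossible. So the equation can hold only for $u=u'$, and then it holds for all $u$.

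Thin once more, so that this whole pattern is independent of $k$. Write $\mathrm{ran}\,\varphi$ for the union over $k$ of the ranges of corresponding functions.

Let $y_i(e)=\varphi(u)$ with $u\neq\emptyset$. Suppose that $\pi_k^e$ sends it into $Y=\mathrm{ran}\,\varphi'$, where $\varphi'\ne\varphi$. Then this happens for all $e$ and $k$. If $e'$ is disjoint from $e$, then $\varphi(u)$ is outside the support of $\pi_k^{e'}$. Hence
$$\varphi(u)\in(\pi_k^e)^{-1}[Y]\setminus(\pi_k^{e'})^{-1}[Y].$$
Every stronger condition retains at least four points of some $C_k$. This contradicts $(**)$.

So $\pi_k^e(\varphi(u))=\varphi(u')$ for some $u'\subseteq e$ with $|u'|=|u|$ and $u'\ne u$. Thus $|u|=1$, $u'=e\setminus u$, and the two points are exchanged. The remaining points of the support are the constants. They are permuted among themselves independently of $e$, and we absorb this permutation into $h^0$. $\square$ Subclaim 1.8.3.

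Fix infinitely many more places in each of the finitely many coordinates. Then every $\varphi$ has co-infinite domain and range, so it extends to a permutation $\theta$ of $\omega$. If $\varphi$ belongs to the coordinate $\gamma$, its domain is $B_s$, where $s$ is the $\gamma$-th entry of the final condition. The transpositions given by $\varphi$ together form $\theta\,h_{\sigma_\gamma}t_s\,\theta^{-1}$. So the final condition forces the required formula, with $\Theta$ induced by $h^0$. $\square$ Claim 1.8.

We can now prove (i)–(v) in $V[G]$. Item (i) is immediate from Claim 1.8. For (ii), each generator has the stated property, since $\sigma_\gamma$ fixes $U_\gamma$ and is trivial on a member of every other ultrafilter.

For $\Phi$ as in Claim 1.8, we have
$$N(\Phi)=\{\theta_i(U_{\gamma_i}):i<l\}.$$
On a member of each $U\in N(\Phi)$, the automorphism $\Phi$ agrees with some $\theta'\sigma_\gamma\theta^{-1}$, where $\theta,\theta'$ are trivial and $\theta(U_\gamma)=U$.

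We check the formula in (iii) at an ultrafilter $U$. If at most one of $U\in N(\Psi)$ and $\Psi(U)\in N(\Phi)$ holds, the formula is clear at $U$. Suppose both hold. By (ii) and Claim 1.1, the same $\gamma$ occurs in both cases. So on a member of $U$ the composite has the form
$$\theta''\sigma_\gamma\,\tau\,\sigma_\gamma\theta^{-1},$$
where $\theta,\theta'',\tau$ are trivial and $\tau$ fixes $U_\gamma$. By Katětov's lemma [Ka], a function which fixes an ultrafilter is the identity on one of its members. Since $\sigma_\gamma^2=\mathrm{id}$, we get $U\notin N(\Phi\Psi)$, as required.

Every singleton $\{\theta(U_\gamma)\}$ is $N(\theta\sigma_\gamma\theta^{-1})$. Using the formula to add one ultrafilter at a time, we obtain every finite set in (iii).

For (iv), let $\varepsilon_\gamma(\Phi)$ be the parity of the number of members of $N(\Phi)$ isomorphic to $U_\gamma$. By (ii) and (iii), this is a homomorphism. By Claim 1.7, the index of $h_\Phi$ is also a homomorphism. It belongs to $V[G]$, because it is determined by its values on the generators: the usual index on $\mathrm{Triv}$, and $0$ on each $\sigma_\gamma$.

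Together these homomorphisms send the shift $n\mapsto n+1$ and the $\sigma_\gamma$ to the standard generators of $\mathbb Z\oplus\bigoplus_{\gamma<\lambda}\mathbb Z/2$. Every trivial automorphism is a power of the shift times a permutation of $\omega$, and $\mathrm{Sym}(\omega)$ is perfect. So the shift and the involutions $\sigma_\gamma$ generate the abelianization, and (iv) follows.

Finally, $|\mathrm{Triv}|=\aleph_2$, so (i) gives $|\mathrm{Aut}|\le\aleph_2\cdot\lambda$. By (iii), the cosets of $\mathrm{Triv}$ correspond to the finite subsets of a set of $\aleph_2\cdot\lambda$ ultrafilters. This proves (v). $\square$

**2 Remark.** Claims 1.2 and 1.7 alone show that an automorphism depends on countably many coordinates, which gives the bound $\lambda^{\aleph_0}\cdot\aleph_2$. Subclaim 1.8.1 reduces this to finitely many coordinates, and that is what makes cofinality $\omega$ possible. Unlike [HS], we start from PFA, which is consistent relative to a supercompact cardinal. We have not removed this hypothesis.

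Since $P$ is $\aleph_3$-c.c. and adds no $\omega_1$-sequences, it preserves cardinals, cofinalities, MA and $2^{\aleph_0}=\aleph_2$. We first apply the theorem to the questions from [HM].

**3 Conclusion.** *If PFA is consistent, then so is MA together with $2^{\aleph_0}=\aleph_2$ and the following. There is a non-trivial automorphism of $\mathcal P(\omega)/\mathrm{fin}$, the group $\mathrm{Aut}$ is generated by $\mathrm{Triv}$ and one involution, every $I(\Phi)$ is an intersection of finitely many prime ideals, and $\mathrm{Aut}$ is not simple.*

**Proof.** Take $\lambda=1$. The ideal $I(\Phi)$ is the intersection of the prime ideals dual to the members of $N(\Phi)$, and this set is finite by (iii). By (iv), $\mathrm{Aut}$ is not simple. (When all automorphisms are trivial, non-simplicity is due to van Douwen [vD].) $\square$

In ZFC we have $2^{\aleph_0}\le|\mathrm{Aut}|\le2^{2^{\aleph_0}}$. Over a model of PFA, every value in this range can be forced.

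**4 Corollary.** *Assume PFA and $\aleph_2\le\lambda\le2^{\aleph_2}$. There is a cardinal-preserving extension, with the same values of $2^{\aleph_0}$ and $2^{\aleph_2}$, in which*
$$|\mathrm{Aut}|=[\mathrm{Aut}:\mathrm{Triv}]=\lambda,$$
*while every orbit of $\mathrm{Aut}$ on $\beta\omega\setminus\omega$ has power $2^{\aleph_0}$.*

**Proof.** Here $|P|\le2^{\aleph_2}$ and $P$ is $\aleph_3$-c.c., so counting names shows that $2^{\aleph_2}$ is unchanged. Now use (v) and (ii). $\square$

**5 Conclusion.** *If PFA is consistent, then so is MA together with $2^{\aleph_0}=\aleph_2$ and the statement that $\mathcal P(\omega)/\mathrm{fin}$ has exactly $\aleph_\omega$ automorphisms.*

**Proof.** Apply Theorem 1 with $\lambda=\aleph_\omega$. $\square$
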